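\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbf C}}
\newcommand\RR{{\mathbf R}}
\newcommand\ZZ{{\mathbf Z}}
\newcommand\EE{{\mathbf E}}
\newcommand\mm{{\mathbf m}}
\newcommand\kk{{\mathbf k}}
\newcommand\bl{{\mathbf l}}
\newcommand\MM{\mathcal M}
\newcommand\HH{\mathcal H}
\newcommand\PP{\mathcal P}
\newcommand\LL{\mathcal L}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cY{\mathcal Y}
\newcommand\spr[1]{\langle#1\rangle}
\newcommand\tr{\operatorname{tr}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Mh{$M$-harmonic }
\allowdisplaybreaks[4]

\begin{document}

\title[$M$-harmonic Bergman spaces in higher rank]{$M$-harmonic Bergman spaces on bounded symmetric domains of tube type}
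\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the norms of all Peter-Weyl components in the weighted Bergman spaces of $M$-harmonic (Hua-harmonic) functions on any irreducible bounded symmetric domain of tube type. This identifies these spaces with Besov-type spaces on the Shilov boundary. In rank at least two, the answer contains a factor which occurs neither for holomorphic functions nor on the ball. For the unit ball of $r\times r$ matrices we compute the norms exactly, extending the formula of Hua and Faraut-Kor\'anyi, and find all weights for which their analytic continuation is finite and positive definite. In contrast to rank one, this set is strictly smaller than the holomorphic range of Rossi and Vergne, and for $r\ge4$ it has isolated points.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega$ be an irreducible bounded symmetric domain of tube type, with rank~$r$, characteristic multiplicity~$a$ and dimension~$rn$, where $n=1+\frac a2(r-1)$. The basic example is the \emph{matrix ball} of complex $r\times r$ matrices of norm less than~1, for which $a=2$ and $n=r$. Let $S$ be the Shilov boundary of~$\Omega$, $du$ its rotation invariant probability measure, and $h(z,w)$ the Jordan triple determinant; for the matrix ball, $S=U(r)$ and $h(z,w)=\det(I-zw^*)$. We call a function on $\Omega$ \emph{$M$-harmonic} if it is the Poisson-Szeg\H o integral
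$$ \PP F(z)=\int_S P(z,u)F(u)\,du, \qquad P(z,u)=\frac{h(z,z)^n}{|h(z,u)|^{2n}}, $$
of a hyperfunction $F$ on~$S$. By the theorem of Johnson and Kor\'anyi~\cite{JK}, these are exactly the solutions of the Hua system. (On the unit ball of~$\CC^n$, the same integrals give the functions annihilated by the invariant Laplacian.) For $s>-1$, let $d\mu_s$ be the probability measure proportional to $h(z,z)^s\,dz$, and let $\|\cdot\|_s$ be the norm in $L^2(\Omega,d\mu_s)$. The \emph{weighted \Mh Bergman spaces} are
$$ \MM_s:=\{f\in L^2(\Omega,d\mu_s):\ f\text{ is $M$-harmonic}\}. $$

Under rotations, $L^2(S)$ splits into inequivalent irreducible subspaces~$\HH^\mm$, labelled by the \emph{signatures} $\mm=(m_1\ge\dots\ge m_r)\in\ZZ^r$. Accordingly, there are positive numbers $c_\mm(s)$ such that
\begin{equation}\label{norm}
\|\PP F\|_s^2=\sum_\mm c_\mm(s)\|F_\mm\|_S^2 \qquad\text{for } F=\sum_\mm F_\mm,\quad F_\mm\in\HH^\mm,
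\end{equation}
where $\|\cdot\|_S$ is the norm in~$L^2(S)$. Holomorphic functions correspond to $m_r\ge0$. For these one has the formula of Hua~\cite{Hua} and Faraut and Kor\'anyi~\cite{FK1},
\begin{equation}\label{FK}
c_\mm(s)=\prod_{j=1}^r\frac{(n-\frac a2(j-1))_{m_j}}{(s+2n-\frac a2(j-1))_{m_j}}, \qquad m_r\ge0 .
\end{equation}
It shows that the holomorphic norms stay finite and positive definite precisely for $s>-n-1$, the continuous part of the set found by Rossi and Vergne~\cite{RV} and Wallach~\cite{Wa}.

The \Mh counterpart of this theory has been developed in rank one. For the unit ball of~$\CC^n$, Engli\v s and Youssfi \cite{EY1,EY2} studied the corresponding coefficients $c_{pq}(s)$ and continued them to $s>-n-1$. Blaschke and Engli\v s~\cite{BE} proved that $c_{pq}(s)\asymp[(p+1)(q+1)]^{-s-1}$ throughout this range, and deduced that the spaces $\MM_s$ are of Besov type. For the real hyperbolic ball, see \"Ureyen~\cite{Ur1,Ur2} and Morav\'\i k~\cite{Mo}. In higher rank there are results on Hardy-type spaces of Poisson integrals \cite{BK,BO} and on their boundary regularity~\cite{BBDHJ}, but we know of no formula or sharp estimate for $c_\mm(s)$ when $m_1>0>m_r$, that is, outside the pluriharmonic functions. The aim of this paper is to supply both, and to decide whether the Rossi-Vergne continuation survives in higher rank.

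To state the results, write $x^\pm=\max(\pm x,0)$ and put
\begin{equation}\label{Theta}
\begin{gathered}
\Lambda(\mm):=\prod_{j=1}^r(1+|m_j|),\qquad \gamma_{ij}:=1+\min(m_i^+,m_{r+1-j}^-),\\
\Theta(\mm):=\prod_{i,j=1}^r\gamma_{ij}^{a/2}\prod_{1\le k\le r/2}\gamma_{kk}^{a/2-1}\theta_k ,
\end{gathered}
\end{equation}
where $\theta_k:=1$ if $a\ge2$, and
$$ \theta_k:=1+\log\frac{\gamma_{kk}}{\max(\gamma_{k+1,k},\gamma_{k,k+1})}\qquad\text{if } a=1. $$

\begin{theorem*}[Theorem~\ref{TA}]
For every $\Omega$ of tube type and every $s>-1$,
$$ c_\mm(s)\asymp\Lambda(\mm)^{-s-n}\,\Theta(\mm)\qquad\text{uniformly in all signatures }\mm. $$
\end{theorem*}

The factor $\Theta$ does not depend on~$s$. It equals 1 on pluriharmonic signatures, and it is unbounded as soon as $r\ge2$. It arises as the volume of a region in the symmetric space of an indefinite unitary group.

Put $l_j:=m_j+\frac a2(r-j)$, and let $\square$ be the invariant differential operator on $S$ with eigenvalue $\prod_j(1+l_j^2)$ on~$\HH^\mm$ (see Section~\ref{Sec2}). Its powers act on \Mh functions through their boundary values.

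\begin{theorem*}[Theorem~\ref{TB}]
Let $s>-1$ and $t>-s-1$. An \Mh function $f$ belongs to $\MM_s$ if and only if $\square^{t/4}f\in\MM_{s+t}$. This happens if and only if $f=\PP F$ for a distribution $F$ which, in every Cayley chart of~$S$, belongs locally to the $L^2$ space with Fourier weight $\Lambda^{-s-n}\Theta$.
\end{theorem*}

On the ball of~$\CC^2$ the coefficients already involve~$\zeta(3)$, and no closed formula is expected~\cite{EY1}. On the matrix ball they turn out to be rational functions of~$s$. Let $\ell_0,\dots,\ell_{r-1}$ be the Lagrange interpolation polynomials for the nodes $0,\dots,r-1$, and set
\begin{equation}\label{bj}
w(l):=\frac{l!}{(s+r+1)_l},\qquad
b_j(l):=\begin{cases}\ell_j(l)\,w(l)/w(j),& l\ge0,\\ \ell_j(l)\,w(r-1-l)/w(r-1-j),& l\le r-1.\end{cases}
\end{equation}
(Both lines give $\delta_{jl}$ for $0\le l\le r-1$.)

\begin{theorem*}[Theorems~\ref{TC} and~\ref{TD}]
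On the matrix ball,
$$ c_\mm(s)=\det[b_{r-j}(l_i)]_{i,j=1}^r\ \prod_{i<j}\frac{j-i}{l_i-l_j}. $$
For $r\ge2$ and real~$s$, these numbers are all finite and positive if and only if
$$ s+r\in\{0,1,\dots,\lfloor r/2\rfloor-1\}\cup(\lfloor r/2\rfloor-1,+\infty). $$
Theorems~\ref{TA} and~\ref{TB} remain true on the whole open half-line $s+r>\lfloor r/2\rfloor-1$.
\end{theorem*}

The holomorphic range is $s+r>-1$, so the Rossi-Vergne continuation survives only in part. For example, if $r=2$ and $m,k\ge0$, then
$$ c_{(m,-k)}(s)=\frac{(2)_m(2)_k}{(s+4)_m(s+4)_k}\Big[1+\frac{mk}{m+k+1}\,\frac{(s+2)(s+4)}{(s+3)^2}\Big], $$
which is negative for large $m,k$ whenever $-3<s<-2$. We do not treat domains of non-tube type, nor the analytic continuation on domains other than the matrix ball.

The proofs in rank one rest on the Gauss hypergeometric function, and ours are different. Theorem~\ref{TA} is obtained by passing to the Euclidean Fourier transform on the Jordan algebra and computing a volume in the symmetric cone. The determinant formula comes from a difference equation in~$\mm$, and its sign is decided by total positivity.

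Section~\ref{Sec2} collects background material. Theorem~\ref{TA} is proved in Section~\ref{Sec3} and Theorem~\ref{TB} in Section~\ref{Sec4}. The matrix ball occupies Sections~\ref{Sec5} and~\ref{Sec6}.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\Omega$, the weight parameters and any fixed cutoff functions, and $A\asymp B$ if also $B\lesssim A$. Further, $(x)_k=\Gamma(x+k)/\Gamma(x)$, $|\mm|=\max_j|m_j|$, and
$$ \sigma:=s+n. $$

\section{Preliminaries}\label{Sec2}
Our reference for Jordan algebras is~\cite{FK2}. We realize $\Omega$ as the unit ball, for the spectral norm~$|\cdot|$, of the complexification of a simple Euclidean Jordan algebra~$V$. Let $e$, $\det$, $\tr$ and $Q(x)$ be the unit, determinant, trace and quadratic representation. Put $\spr{x,y}=\tr(xy)$, with associated norm~$\|\cdot\|$. The symmetric cone of $V$ is~$\cC$, and $x\le y$ means $y-x\in\overline\cC$. The eigenvalues of $\xi\in V$ are $\xi_1\ge\dots\ge\xi_r$, and we define $\Lambda(\xi)$ and $\Theta(\xi)$ by substituting them for $\mm$ in~\eqref{Theta}.

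Let $G$ be the identity component of the automorphism group of~$\Omega$ and $K$ the stabilizer of~$0$. Then $\PP(F\circ g)=(\PP F)\circ g$ for $g\in G$. The measure $d\tau(z)=h(z,z)^{-2n}dz$ is $G$-invariant. The expansion $\PP F=\sum\PP F_\mm$ converges locally uniformly, and \eqref{norm} is Schur orthogonality.

If $m_r\ge0$, then $\HH^\mm$ consists of restrictions of holomorphic polynomials of degree $\sum m_j$. Multiplication by $\det$ raises all entries of a signature by~1. Multiplication by a linear function maps $\HH^\mm$ into the sum of those $\HH^{\mm'}$ for which $\mm'$ arises by raising one entry of $\mm$ by~1; see~\cite{Up}. An element of $\HH^\kk$ is $\det^{k_r}$ times a polynomial of degree at most $2r|\kk|$, so
\begin{equation}\label{prod}
\HH^\kk\cdot\HH^\mm\subset\bigoplus_{|\mm'-\mm|\le(2r+1)|\kk|}\HH^{\mm'} .
\end{equation}
By the Cayley identity \cite[Proposition~VII.1.6]{FK2}, for $F\in\HH^\mm$, viewed as a rational function,
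\begin{equation}\label{capelli}
\det(z)^{1-\lambda}\det(\partial)\big[\det(z)^\lambda F\big]=\prod_j(l_j+\lambda)\,F .
\end{equation}
Since $S$ is maximally totally real, the left-hand side with $\lambda=it$ defines a differential operator $T_t$ on~$S$. We put $\square:=T_1T_{-1}$. Inversion maps $\HH^\mm$ onto $\HH^{(-m_r,\dots,-m_1)}$, so \eqref{capelli} also gives the familiar covariance
\begin{equation}\label{bol}
\det(\partial)\big[\det(z)^{1-n}F(-z^{-1})\big]=\det(z)^{-1-n}(\det(\partial)F)(-z^{-1}),
\end{equation}
first for polynomials and hence for all holomorphic~$F$.

The Cayley transform $u(z)=(z-ie)(z+ie)^{-1}$ identifies $V+i\cC$ with~$\Omega$, and $V$ with a dense open subset of~$S$. In these coordinates, with $z=x+iy$,
\begin{equation}\label{meas}
du=P_0(x)\,dx,\quad P_0(x)=\frac{\rm const}{\det(e+x^2)^n},\qquad
d\mu_s=\frac{{\rm const}\cdot\det(y)^s\,dx\,dy}{|\det(z+ie)|^{2s+4n}} .
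\end{equation}
The map $g_z(t)=x+Q(y^{1/2})t$ belongs to $G$ and sends $ie$ to~$z$. Thus
\begin{equation}\label{conv}
\PP F(x+iy)=\int_V F(x+Q(y^{1/2})t)\,P_0(t)\,dt .
\end{equation}
We normalize the Fourier transform by $\widehat F(\xi)=\int_V F(x)e^{-2i\spr{x,\xi}}dx$, so that $D:=\partial/2i$ corresponds to multiplication by~$\xi$. Every derivative of $P_0$ is $O(P_0)$, since $(x\pm ie)^{-1}$ is bounded together with all its derivatives. Hence $\widehat P_0$ decreases rapidly.

We shall need the following crude bound.

\begin{lemma}\label{crude}
For each $s>-1$ there is $M$ such that $c_\mm(s)\gtrsim(1+|\mm|)^{-M}$, and
$$ \Big|\int_S F\eta\,du\Big|\lesssim\|\eta\|_{C^M(S)}\|\PP F\|_s $$
for all distributions $F$ and smooth functions $\eta$ on~$S$.
\end{lemma}

\begin{proof}
Let $F\in\HH^\mm$ and $\|F\|_S=1$. Then $1+\|\nabla F\|_S\asymp1+|\mm|$. Integrating along a geodesic, we get for $u\in S$
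$$ \int_K|F(ku)-F(ke)|^2dk\lesssim(1+|\mm|)^2\|u-e\|^2=2(1+|\mm|)^2\Re\tr(e-u). $$
The probability measure $P(z,u)\,du$ reproduces pluriharmonic polynomials. Therefore $\int_K|\PP F(kz)-F(ke)|^2dk\lesssim(1+|\mm|)^2|z-e|$ for $z\in\Omega$. It follows that $c_\mm(s)\ge\frac14\mu_s\{|z-e|<\delta\}$ for some $\delta\asymp(1+|\mm|)^{-2}$, $\delta<1$. This set contains the ball of radius $\delta/4$ about $(1-\delta/2)e$, on which $(\delta/4)^r\le h(z,z)\le1$. This proves the first claim. The second follows from it by \eqref{norm} and the Cauchy-Schwarz inequality.
\end{proof}

\section{The coefficients $c_\mm(s)$}\label{Sec3}

\begin{theorem}\label{TA}
For each $s>-1$, $c_\mm(s)\asymp\Lambda(\mm)^{-\sigma}\Theta(\mm)$ uniformly in~$\mm$.
\end{theorem}

Fix $s>-1$. For $\xi\in V$ and $R>0$ define
$$ W(\xi;R):=\int_{0<y\le e,\ |Q(y^{1/2})\xi|\le R}\det(y)^s\,dy,\qquad W(\xi):=W(\xi;1). $$
The second condition under the integral sign is equivalent to $\pm\xi\le Ry^{-1}$, so it is preserved when $y$ decreases. Rescaling $y$ gives
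\begin{equation}\label{scale}
W(\xi;\lambda R)\le\lambda^{r\sigma}W(\xi;R)\qquad(\lambda\ge1).
\end{equation}
Since $y\le e$, it follows that
\begin{equation}\label{temp}
W(\xi+\xi')\le W(\xi;1+|\xi'|)\le(1+|\xi'|)^{r\sigma}W(\xi).
\end{equation}
Thus $[F]^2:=\int_V|\widehat F|^2W\,d\xi$ defines a H\"ormander norm \cite[\S10.1]{Ho}. By \eqref{temp} and Young's inequality, multiplication by a function in $C_c^\infty(V)$ is bounded for it.

We shall compare $\|\PP F\|_s$ with~$[F]$, compute~$W$, and then relate the frequencies $\xi$ to the signatures~$\mm$. In the first step, the replacement of $P_0$ by a compactly supported function follows the change of analyzing vector in coorbit theory~\cite{FG}.

\begin{lemma}\label{compare}
{\rm(i)} $\|\PP F\|_s\lesssim[F]$ for distributions $F$ with compact support in~$V$.

{\rm(ii)} For fixed $\chi\in C_c^\infty(V)$, $[\chi F]\lesssim\|\PP F\|_s$ for all distributions $F$ on~$S$.
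\end{lemma}

\begin{proof}
(i) We have $|\det(z+ie)|\ge\det(e+y)$. By \eqref{meas}, \eqref{conv} and Plancherel's theorem,
$$ \|\PP F\|_s^2\lesssim\int_V|\widehat F(\xi)|^2\int_\cC|\widehat P_0(Q(y^{1/2})\xi)|^2\frac{\det(y)^s\,dy}{\det(e+y)^{2s+4n}}\,d\xi . $$
Substitute $y'=e-(e+y)^{-1}$. Then $y'\le e$, $y'\le y$, and the inner measure becomes $\det(e+y)^{-s-2n}\det(y')^s\,dy'\le\det(y')^s\,dy'$. As $\widehat P_0$ decreases rapidly, the inner integral is $\lesssim\sum_{k\ge1}k^{-r\sigma-2}W(\xi;k)$. By \eqref{scale}, this is $\lesssim W(\xi)$.

(ii) Fix $\eta\in C_c^\infty(V)$ with $\int\eta=1$. For $z=x+iy$ with $0<y\le e$, put
$$ A(z):=\int_V(\chi F)(g_zt)\,\eta(t)\,dt . $$
Since $|\widehat\eta|\ge\frac12$ near~$0$, Plancherel's theorem and \eqref{scale} give
$$ [\chi F]^2\lesssim\int_{0<y\le e}\int_V|A(z)|^2\det(y)^s\,dx\,dy\lesssim\int_{y\le e}|A|^2\,d\mu_s . $$
The last inequality holds because $A(z)=0$ for $x$ outside a fixed compact set. The functions $\eta\cdot(\chi\circ g_z)/P_0$, $y\le e$, form a bounded subset of $C^\infty(S)$. Lemma~\ref{crude}, applied to $F\circ g_z$ with any weight~$s'$, therefore yields, for $f=\PP F$,
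$$ |A(z)|^2\lesssim\|f\circ g_z\|_{s'}^2={\rm const}\int_\Omega|f(w)|^2\Big(\frac{h(z,z)h(w,w)}{|h(z,w)|^2}\Big)^{s'+2n}d\tau(w). $$
Here we have returned to the bounded realization. Integrate against $d\mu_s(z)$, and in the $z$-integral apply the symmetry which interchanges $w$ and~$0$. This gives
$$ [\chi F]^2\lesssim\int_\Omega|f(w)|^2\int_\Omega\Big(\frac{h(z,z)}{|h(z,w)|^2}\Big)^{s+2n}d\mu_{s'}(z)\,d\mu_s(w). $$
The polynomial $\lambda\mapsto h(\lambda z,w)$ has degree at most~$r$, equals 1 at~$0$, and has no zeros in $|\lambda|<1/|z|$. Hence $|h(z,w)|\ge(1-|z|)^r\ge(h(z,z)/2)^r$. For $s'$ large, the inner integral is thus bounded in~$w$.
\end{proof}

The computation of $W$ will lead to the following Gaussian integral. Take a Jordan frame $c_1,\dots,c_p,c'_1,\dots,c'_q$, $p+q=r$. Let $V_{ij}$ be the Peirce space, of dimension~$a$, belonging to $c_i$ and~$c'_j$, and put $V':=\bigoplus V_{ij}$. The nonzero eigenvalues of $Z\in V'$ come in pairs~$\pm z_k$, so
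$$ \Pi(Z):=\det(e+iZ)=\prod_k(1+z_k^2). $$

\begin{lemma}\label{gauss}
Let $\alpha_1\ge\dots\ge\alpha_p\ge1$ and $\beta_1\ge\dots\ge\beta_q\ge1$. Extend both sequences by ones, put $\gamma_{ij}=\min(\alpha_i,\beta_j)$, and define $\Theta$ by~\eqref{Theta}. Then
$$ \int_{V'}\exp\Big(-\sum_{i,j}(\alpha_i^{-1}+\beta_j^{-1})\|Z_{ij}\|^2\Big)\Pi(Z)^{a/2-1}\,dZ\asymp\Theta . $$
\end{lemma}

\begin{proof}
We have $\alpha_i^{-1}+\beta_j^{-1}\asymp\gamma_{ij}^{-1}$, and $\Pi(\lambda Z)\asymp\Pi(Z)$ for fixed $\lambda>0$. So the integral is $\asymp\prod\gamma_{ij}^{a/2}\cdot\EE\,\Pi(Z)^{a/2-1}$, where $Z_{ij}=\gamma_{ij}^{1/2}X_{ij}$ with independent standard Gaussian vectors~$X_{ij}$. This settles the case $a=2$.

Let $a>2$. All quasinorms on a finite-dimensional space of polynomials are equivalent. Hence $\EE\,\Pi^{a/2-1}\asymp B^{a/2-1}$, where $B$ is the largest modulus of a coefficient of $\Pi$ as a polynomial in~$X$. Consider a monomial of $\Pi$ of degree $2\epsilon_{ij}$ in~$Z_{ij}$. The identity $\det(Q(x)y)=\det(x)^2\det(y)$, for diagonal~$x$, shows that the row and column sums of $(\epsilon_{ij})$ are at most~1. For each $t>1$, the set $\{(i,j):\gamma_{ij}>t\}$ is a rectangle with corner $(1,1)$. The sum of the $\epsilon_{ij}$ over it is therefore at most $\#\{k:\gamma_{kk}>t\}$. Integrating against $dt/t$, we get $\prod\gamma_{ij}^{\epsilon_{ij}}\le\prod\gamma_{kk}$. On the other hand, $\Pi(\sum_k Z_{kk})=\prod_k(1+\|Z_{kk}\|^2/2)$. Thus $B\asymp\prod\gamma_{kk}$, as required.

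Let $a=1$, so that $V$ consists of real symmetric matrices. Then $\Pi(Z)\asymp\det(I+Y^TY)$, where $Y$ is the $p\times q$ matrix $(\gamma_{ij}^{1/2}X_{ij})$. With a further standard Gaussian vector~$v$,
\begin{align*}
\EE\det(I+Y^TY)^{-1/2}&=\EE\exp(-\|Yv\|^2/2)=\EE\prod_i\Big(1+\sum_j\gamma_{ij}v_j^2\Big)^{-1/2}\\
&\asymp\int_{[0,1]^q}\prod_i\Big(1+\sum_j\gamma_{ij}v_j^2\Big)^{-1/2}dv=:J(\alpha;\beta),
\end{align*}
because the integrand decreases in each~$|v_j|$. Transposing $Y$ shows that $J(\alpha;\beta)\asymp J(\beta;\alpha)$. Appending ones to $\alpha$ or $\beta$ changes $J$ by a bounded factor, so we give both sequences length~$r$. It suffices to prove
\begin{equation}\label{step}
J(\alpha;\beta)\asymp\gamma_{11}^{-1/2}\theta_1\,J(\alpha_2,\alpha_3,\dots;\beta_2,\beta_3,\dots)
\end{equation}
for sequences of length between 2 and~$r$, since after $\lfloor r/2\rfloor$ such steps all remaining $\gamma_{ij}$ equal~1.

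By symmetry we may assume $\alpha_2\ge\beta_2$; then $\gamma_{21}\ge\gamma_{12}$. Put $R_i=1+\sum_{j\ge2}\gamma_{ij}v_j^2$ and $B_i=\gamma_{i1}/R_i$. Then $R_1=R_2$ and $B_i\ge1/r$. Also $B_1\ge B_2\ge\cdots$, since $1/\gamma_{i1}$ and $\gamma_{ij}/\gamma_{i1}$ are nondecreasing in~$i$. We have
$$ \int_0^1\prod_i(1+B_iv_1^2)^{-1/2}dv_1\asymp B_1^{-1/2}\Big(1+\log\frac{B_1}{B_2}\Big)=R_1^{1/2}\gamma_{11}^{-1/2}\theta_1 . $$
For the upper bound, keep only the first two factors; for the lower bound, integrate over $v_1^2\le1/(rB_2)$. Multiplying by $\prod_i R_i^{-1/2}$ and integrating in the other variables gives~\eqref{step}.
\end{proof}

\begin{lemma}\label{volume}
$W(\xi)\asymp\Lambda(\xi)^{-\sigma}\Theta(\xi)$ uniformly for $\xi\in V$.
\end{lemma}

\begin{proof}
Diagonalize $\xi$ in a frame as above, the $c_i$ carrying the nonnegative eigenvalues. Put $\varepsilon=\sum c_i-\sum c'_j$ and
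$$ \zeta:=\xi+\varepsilon=\sum\alpha_ic_i-\sum\beta_jc'_j,\qquad b:=\sum\alpha_ic_i+\sum\beta_jc'_j, $$
where $\alpha_i=1+\xi_i^+$ and $\beta_j=1+\xi_{r+1-j}^-$. Then $W(\xi)\asymp W(\zeta)$ by~\eqref{temp}, and $|\det\zeta|=\Lambda(\xi)=:\Lambda$.

Give $\cC$ its invariant Riemannian metric, with $\operatorname{dist}(e,y)=\|\log y\|$. Points $y,y'$ at distance at most~1 satisfy $y\le3y'$. The map $y^\#:=(Q(\zeta)y)^{-1}$ is an order-reversing isometric involution of~$\cC$. Since $(Q(y^{1/2})\zeta)^2=Q(y^{1/2})Q(\zeta)y$, the domain of integration for $W(\zeta)$ is
$$ \mathcal A=\{y\in\cC:\ y\le e,\ y\le y^\#\}. $$
The space $V'$ is the $(-1)$-eigenspace of the automorphism~$Q(\varepsilon)$. Hence the fixed point set of $\#$ is the totally geodesic submanifold $\cY=Q(b^{-1/2})\exp V'$. It is a symmetric space whose isometry type depends only on $p,q$, and $\det y=1/\Lambda$ on it. Let $v$ be its Riemannian measure (a unit mass if $pq=0$), and put $I(R):=v\{y\in\cY:y\le Re\}$.

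We claim that
\begin{equation}\label{dom}
\text{for each $y\in\mathcal A$ there is $y_*\in\cY$ with } y/2\le y_*\le2e .
\end{equation}
Note that $e^\#=\zeta^{-2}\le e$ and $e^\#\le y^\#$. So $x:=\frac12(y+e^\#)$ satisfies $x\le e$ and $x\le y^\#$. Consequently $(x^\#)^{-1}=\frac12((y^\#)^{-1}+e)$ lies between $e/2$ and~$x^{-1}$, that is, $x\le x^\#\le2e$. The geodesic midpoint $y_*$ of $x$ and $x^\#$ is fixed by~$\#$. It also lies between them, as one sees by moving $x$ to~$e$, when the midpoint becomes a square root. This proves~\eqref{dom}.

For $R\ge1$, take a maximal 1-separated subset $\{y_k\}$ of $\{y\in\cY:y\le Re\}$. Its cardinality $N_R$ satisfies $I(R)\lesssim N_R\lesssim I(3R)$. The balls in $\cC$ of radius $\frac12$ about the $y_k$ are disjoint, and each has $\det(y)^sdy$-measure ${\rm const}\cdot\Lambda^{-\sigma}$. After division by~$3R$, they lie in~$\mathcal A$. Conversely, for $R=2$, \eqref{dom} shows that $\mathcal A$ is covered by the sets $\{0<y\le6y_k\}$, which again have measure ${\rm const}\cdot\Lambda^{-\sigma}$. Hence
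$$ R^{-r\sigma}I(R)\lesssim\Lambda^\sigma W(\zeta)\lesssim I(6)\qquad\text{for all }R\ge1. $$
As $I(6)\lesssim\int_\cY\exp(-\tr y)\,dv\le\sum_{k\ge1}\exp(1-k)I(k)$, we conclude that
\begin{equation}\label{lap}
\Lambda^\sigma W(\xi)\asymp\int_\cY\exp(-\tr y)\,dv(y).
\end{equation}

Write $y=Q(b^{-1/2})\exp(2X)$ with $X\in V'$, and take $Z=\sinh X\in V'$ as the new variable. Since $\sinh2X\in V'$ is orthogonal to~$b^{-1}$,
$$ \tr y=\spr{b^{-1},e+2Z^2}=\tr b^{-1}+\sum_{i,j}(\alpha_i^{-1}+\beta_j^{-1})\|Z_{ij}\|^2, $$
and $0<\tr b^{-1}\le r$. Let $\pm t_k$, $k\le\min(p,q)$, be the possibly nonzero eigenvalues of~$X$. The space $\exp V'$ has the restricted roots $t_i\pm t_j$, $t_k$, $2t_k$, with multiplicities $a$, $a|p-q|$, $a-1$. (For $pq>0$ it is a noncompact Grassmannian over the reals, complexes or quaternions, a real hyperbolic space, or the octonionic hyperbolic plane.) With $z_k=\sinh t_k$, the radial parts of $dv$ and $dZ$ are thus proportional to
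\begin{gather*}
\prod_{i<j}|z_i^2-z_j^2|^a\prod_k z_k^{a|p-q|}\sinh^{a-1}(2t_k)\,dt_k,\\
\prod_{i<j}|z_i^2-z_j^2|^a\prod_k z_k^{a|p-q|+a-1}\,dz_k,
\end{gather*}
respectively. Hence $dv={\rm const}\cdot\Pi(Z)^{a/2-1}dZ$. The assertion now follows from \eqref{lap} and Lemma~\ref{gauss}.
\end{proof}

The last lemma says that $\HH^\mm$ contains a function whose frequencies have eigenvalues comparable to~$\mm$, signs included. The proof freezes coefficients as in H\"ormander's theory of operators of constant strength \cite[Chapter~13]{Ho}.

\begin{lemma}\label{local}
There are a real $\chi\in C_c^\infty(V)$ and a constant $C$ with the following property. For each~$\mm$, let $E$ be the set of all $\xi\in V$ such that
$$ C^{-1}\le\frac{1+\xi_j^\pm}{1+m_j^\pm}\le C\qquad\text{for all $j$ and both signs}. $$
Then there is $F\in\HH^\mm$ with $\|F\|_S=1$ and $\int_E|\widehat{\chi F}|^2d\xi\ge C^{-1}$.
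\end{lemma}

\begin{proof}
For $t\ge1$ put $\pi_t(\xi)=\det(\xi+ite)$ and $\pi_t(\bl)=\prod_j(l_j+it)$. Apply \eqref{bol} to the Cayley transform $u(x)=e-2i(x+ie)^{-1}$. This shows that on~$V$,
$$ T_t=\det(e+x^2)\,\phi_t^{-1}\det(D)\,\phi_t,\qquad \phi_t(x):=\det(x+ie)^{1-n}\det(u(x))^{it}. $$
The gradient of $\log\det u(x)$ is $2i(e+x^2)^{-1}$. Hence $\phi_t=\exp(-2t\tr x)\psi_t$ with $\log\psi_t=\varphi_0+t\varphi_1$, where $\varphi_0,\varphi_1$ are smooth and $\nabla\varphi_1(0)=0$. By the Leibniz rule,
$$ T_t=\det(e+x^2)\sum_\alpha\frac{D^\alpha\psi_t}{\alpha!\,\psi_t}\,\pi_t^{(\alpha)}(D). $$
For $|x|\le\epsilon\le1$ and $\alpha\ne0$ we have $|D^\alpha\psi_t/\psi_t|\lesssim t^{|\alpha|}(\epsilon+1/t)$. Also $|\pi_t^{(\alpha)}|\lesssim t^{-|\alpha|}|\pi_t|$ on~$V$, by scaling from $t=1$. Thus, with $C_0$ depending only on~$V$,
\begin{equation}\label{freeze}
\|(T_t-\pi_t(D))\Phi\|_{L^2(V)}\le C_0(\epsilon+1/t)\|\pi_t(D)\Phi\|_{L^2(V)}
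\end{equation}
for smooth $\Phi$ supported in $|x|\le\epsilon$.

Let $\chi\ne0$ be real, smooth and supported in $|x|\le\epsilon$. Averaging over $K$ shows that there is a unit vector $F\in\HH^\mm$ with $\|\chi F\|_S\ge\|\chi\|_S$. The sup-norms of the Peter-Weyl components $\chi_\kk$ decrease rapidly, and $|\pi_t(\bl')/\pi_t(\bl)-1|\le(1+|\mm'-\mm|/t)^r-1$. So \eqref{prod} and \eqref{capelli} give
\begin{equation}\label{comm}
\|(T_t-\pi_t(\bl))(\chi F)\|_S\le C_\chi t^{-1}|\pi_t(\bl)|\,\|\chi F\|_S .
\end{equation}
Let $\delta>0$. Choose $\epsilon$ small, then~$\chi$, then $t_0\ge1$ large, all independently of~$\mm$. By \eqref{freeze} and~\eqref{comm} we can arrange that
$$ \|(\pi_t(D)-\pi_t(\bl))(\chi F)\|_{L^2(V)}\le\frac\delta{2r}|\pi_t(\bl)|\,\|\chi F\|_{L^2(V)}\qquad\text{for }t\ge t_0. $$
Put $t_j:=t_0+|l_j|$. By Chebyshev's inequality, at least three quarters of the mass of $|\widehat{\chi F}|^2$ lie on the set of those $\xi$ for which
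\begin{equation}\label{good}
|\pi_t(\xi)-\pi_t(\bl)|\le\delta|\pi_t(\bl)|\qquad\text{for }t=kt_j,\quad 1\le j,k\le r.
\end{equation}

It remains to see that \eqref{good} implies $\xi\in E$ when $\delta$ is small. Let $A(z)=\prod(\xi_i-z)$ and $B(z)=\prod(l_i-z)$. The difference $A-B$ has degree less than~$r$. Interpolation at the points $z=-ikt_j$ gives
$$ |A(z)-B(z)|\le C_r\delta\prod_i(t_i+t_j)\qquad\text{for }|z|\le2t_j, $$
with $C_r$ depending only on~$r$. Let $U$ be the union of the discs $|z-l_j|<t_j/2$. If $z\in\partial U$, then $|z-l_j|=t_j/2$ for some~$j$, and $|z-l_i|\ge t_i/2$ for all~$i$. From $t_j\le t_i+|l_i-z|+t_j/2$ we get $t_i+t_j\le8|z-l_i|$. So $|A-B|<|B|$ on $\partial U$, provided $8^rC_r\delta<1$.

By Rouch\'e's theorem, each component of $U$ contains equally many $\xi_i$ and~$l_i$. The components meet $\RR$ in disjoint intervals, and both sequences are nonincreasing. Hence $\xi_j$ and $l_j$ lie in the same component for each~$j$. Each of the $r$ discs meets $\RR$ in an interval whose length in the metric $dx/(1+|x|)$ is bounded in terms of~$t_0$. Thus $\xi_j$ and $m_j$ are at bounded distance in this metric, which means that $\xi\in E$ for a suitable~$C$.
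\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
Take $\chi,E,F$ from Lemma~\ref{local}, and put $W_\mm=\Lambda(\mm)^{-\sigma}\Theta(\mm)$. By Lemma~\ref{volume}, $W\asymp W_\mm$ on~$E$. Lemma~\ref{compare}(ii) gives
$$ c_\mm(s)=\|\PP F\|_s^2\gtrsim[\chi F]^2\gtrsim W_\mm . $$
For the converse, define $\Phi_0$ by $\widehat\Phi_0=\mathbf 1_E\widehat{\chi F}$, and let $\Phi=\chi\Phi_0/P_0\in C_c^\infty(V)$. Then $\int_S F\overline\Phi\,du={\rm const}\int_E|\widehat{\chi F}|^2\gtrsim1$, so $\|\Phi_\mm\|_S\gtrsim1$. By \eqref{norm} and Lemma~\ref{compare}(i),
$$ c_\mm(s)\lesssim\|\PP\Phi\|_s^2\lesssim[\Phi]^2\lesssim[\Phi_0]^2\lesssim W_\mm . $$
This completes the proof.
\end{proof}

\section{\Mh Besov spaces}\label{Sec4}
For real $t$ and $f=\PP F$ we put $\square^tf:=\sum_\mm\prod_j(1+l_j^2)^t\,\PP F_\mm$. Multipliers of polynomial growth preserve hyperfunctions, so $\square^tf$ is again $M$-harmonic.

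\begin{theorem}\label{TB}
Let $s>-1$ and let $f=\PP F$ be $M$-harmonic. The following are equivalent.
\begin{itemize}
\item[(a)] $f\in\MM_s$;
\item[(b)] $\|\square^{t/4}f\|_{s+t}^2<\infty$ for one, or for every, $t>-s-1$;
\item[(c)] $\sum_\mm\Lambda(\mm)^{-\sigma}\Theta(\mm)\|F_\mm\|_S^2<\infty$;
\item[(d)] $F$ is a distribution, and for all $\chi\in C_c^\infty(V)$ and $k\in K$,
$$ \int_V\big|\big(\chi\cdot(F\circ k)\big)^{\wedge}(\xi)\big|^2\,\Lambda(\xi)^{-\sigma}\Theta(\xi)\,d\xi<\infty. $$
\end{itemize}
The expressions in {\rm(b)} and {\rm(c)} are comparable to $\|f\|_s^2$. So is the sum of the integrals in {\rm(d)} over any fixed finite family $(\chi_i,k_i)$ with $\sum\chi_i\circ k_i^{-1}=1$.
\end{theorem}

\begin{proof}
The eigenvalue of $\square$ on $\HH^\mm$ is $\asymp\Lambda(\mm)^2$, and Theorem~\ref{TA} gives $\Lambda(\mm)^tc_\mm(s+t)\asymp c_\mm(s)$. In view of~\eqref{norm}, this settles (a), (b) and~(c). If (c) holds, then $\|F_\mm\|_S$ grows at most polynomially, so $F$ is a distribution. By Lemmas~\ref{compare}(ii) and~\ref{volume}, the integral in (d) is then $\lesssim\|f\|_s^2$. Conversely, since $\|\cdot\|_s$ is $K$-invariant, Lemma~\ref{compare}(i) gives $\|f\|_s\lesssim\sum_i[\chi_i\cdot(F\circ k_i)]$.
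\end{proof}

\begin{remark}
On the ball, a power of the sublaplacian plus the identity maps $\MM_s$ isomorphically onto the Hardy space $\PP(L^2(S))$; see~\cite{BE}. For $r\ge2$, no power of $\square$ does so. Indeed, $\Theta(m,0,\dots,0)=1$ would force the exponent to be $-\sigma/4$. However, $\Theta(m,0,\dots,0,-m)$ equals $(1+m)^{a-1}$ for $a\ge2$, and $1+\log(1+m)$ for $a=1$.
\end{remark}

\section{The matrix ball}\label{Sec5}
From now on $\Omega$ is the matrix ball. Thus $\sigma=s+r$, and $l_j=m_j+r-j$ runs through all strictly decreasing $r$-tuples of integers. The space $\HH^\mm$ is spanned by the matrix coefficients of the irreducible representation of $U(r)$ with highest weight~$\mm$. This representation has dimension $d_\mm=\prod_{i<j}(l_i-l_j)/(j-i)$.

\begin{theorem}\label{TC}
For all $r\ge1$, $s>-1$ and all signatures~$\mm$,
$$ d_\mm c_\mm(s)=\det[b_{r-j}(l_i)]_{i,j=1}^r, $$
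with $b_j$ given by~\eqref{bj}.
\end{theorem}

We shall show that both sides obey the same recursion in~$\sigma$. It involves the difference operator
\begin{align*}
\LL\varphi(l):={}&(l-r+1)^2[\varphi(l+1)-\varphi(l)]\\
&+l^2[\varphi(l-1)-\varphi(l)]+r(r-1)\varphi(l),\qquad l\in\ZZ .
\end{align*}
This is a degenerate case of the birth-and-death generators used by Borodin and Olshanski for Markov chains on signatures; see~\cite{Ol}. It commutes with the reflection $l\mapsto r-1-l$ and does not raise the degree of polynomials. It also acts on functions defined only on $l\ge0$, on $l\le r-1$, or on $N:=\{0,\dots,r-1\}$.

For $l\ge0$ put $\rho_\beta(l):=l!/\Gamma(l+1+\beta)$. With $\nabla\varphi(l):=\varphi(l+1)-\varphi(l)$, direct computation gives
\begin{equation}\label{rho}
\nabla\rho_\beta=-\beta\rho_{\beta+1},\qquad
\big((\beta+r-1)(\beta+r)-\LL\big)\rho_\beta=\beta(\beta+r)^2\rho_{\beta+1}.
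\end{equation}
For $\beta=0,-1,\dots,1-r$, $\rho_\beta$ is a polynomial of degree~$-\beta$. So on functions on~$N$, $\LL$ has the simple eigenvalues $\lambda_k:=k(k+1)$, $k\in N$, and the eigenvector $v_k$ is a polynomial of degree $r-1-k$. In particular, the reflection multiplies $v_k$ by $(-1)^{r-1-k}$.

For $\sigma>-1$, the span of $\rho_\sigma,\dots,\rho_{\sigma-p+1}$ consists of the products of $w$ with the polynomials of degree less than~$p$. Let $U^r_\sigma$ be the space of all functions $\varphi$ on $\ZZ$ such that both $\varphi(l)$ and $\varphi(r-1-l)$, $l\ge0$, lie in the span of $\rho_\sigma,\dots,\rho_{\sigma-r+1}$. Then $b_0,\dots,b_{r-1}$ is a basis of~$U^r_\sigma$. By~\eqref{rho},
\begin{equation}\label{shift}
(\sigma(\sigma+1)-\LL)\,U^r_\sigma\subset U^r_{\sigma+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TC}]
For any $\bl\in\ZZ^r$ and invertible matrices $u,v$, put
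$$ X_\bl(u,v):=\frac{\det[t_j^{l_i}]}{\prod_{i<j}(t_i-t_j)}, $$
where $t_1,\dots,t_r$ are the eigenvalues of~$uv^*$. Let
$$ E_\bl(z):=\int_S\int_S X_\bl(u,v)P(z,u)P(z,v)\,du\,dv,\qquad C_\sigma(\bl):=\int_\Omega E_\bl\,d\mu_s . $$
Then $C_\sigma$ is antisymmetric in~$\bl$. For strictly decreasing~$\bl$, $X_\bl(u,v)$ is the character of highest weight $\mm$ at~$uv^*$. Summing \eqref{norm} over the matrix coefficients gives $C_\sigma(\bl)=d_\mm c_\mm(s)$.

Put $\lambda=\sigma(\sigma+1)$, and let $\LL_i$ denote $\LL$ acting on~$l_i$. We first prove that
\begin{equation}\label{rec}
\prod_{i=1}^r(\lambda-\LL_i)\,C_\sigma=\kappa_\sigma C_{\sigma+1},\qquad \kappa_\sigma:=\prod_{k\in N}(\lambda-\lambda_k).
\end{equation}
Write $K$-invariant functions on $\Omega$ in terms of the eigenvalues $t_j$ of~$zz^*$, and let
$$ L=(1-t)^2\frac d{dt}\,t\,\frac d{dt},\qquad \omega=\prod_{i<j}(t_i-t_j)\prod_j(1-t_j)^{1-r}. $$
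By the theorem of Berezin and Karpelevi\v c, proved in~\cite{Hoo}, for every symmetric polynomial $\Psi$ the operator $\omega^{-1}\Psi(L_1,\dots,L_r)\,\omega$ is the radial part of an invariant differential operator on~$\Omega$. Hence there is a $K$-invariant element $\cD$ of the enveloping algebra of $G$ whose natural action on $K$-invariant functions is $\omega^{-1}\prod_j(\lambda-L_j)\,\omega$. This action is formally symmetric with respect to~$d\tau$, whose radial part is proportional to $\omega^2\prod(1-t_j)^{-2}dt_j$.

One checks that $L$, acting on~$t$, and $\LL$, acting on~$l$, agree on the function $t^l(1-t)^{1-r}$. Consequently,
$$ \cD X_\bl=\prod_i(\lambda-\LL_i)X_\bl $$
on the diagonal $u=v\in\Omega$. Here $G$ acts on both variables simultaneously, and its Lie algebra acts by polynomial vector fields. Both sides are holomorphic in $u$ and antiholomorphic in~$v$, so the identity holds everywhere, and in particular on $S\times S$. The map $X\mapsto E$ commutes with~$G$. Therefore $\cD E_\bl=\prod_i(\lambda-\LL_i)E_\bl$.

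Next, abbreviate $h=h(z,z)$. We have $\omega h^{\sigma+r}=\pm\det[(1-t_j)^{\sigma+i}]_{i,j=1}^r$ and
$$ L(1-t)^\beta=\beta(\beta-1)(1-t)^\beta-\beta^2(1-t)^{\beta+1}. $$
Thus $\lambda-L$ maps the span of the $(1-t)^{\sigma+i}$, $1\le i\le r$, into the span of the $(1-t)^{\sigma+1+i}$. So $\cD h^{\sigma+r}$ is a multiple of~$h^{\sigma+r+1}$. Recall that $d\mu_s={\rm const}\cdot h^{\sigma+r}d\tau$. We may move $\cD$ from $E_\bl$ to~$h^{\sigma+r}$ under the integral sign: $G$ preserves~$d\tau$, all derivatives of $E_\bl$ along $G$ are bounded, and those of $h^{\sigma+r}$ are $O(h^{\sigma+r})$. This gives \eqref{rec} with some constant. At $\bl=(r-1,\dots,0)$ we have $C_\sigma=C_{\sigma+1}=1$, and by antisymmetry the left-hand side is the determinant of $\lambda-\LL$ on~$N$. So the constant is~$\kappa_\sigma$.

By \eqref{shift} and the same normalization, $\widetilde C_\sigma(\bl):=\det[b_{r-j}(l_i)]$ also satisfies~\eqref{rec}. Consider $R_\sigma:=C_\sigma-\widetilde C_\sigma$. Characters are bounded by their dimensions, and $0<w(l)/w(j)\le r/(r+\sigma)$ for $l\ge r>j$. Hence $R_\sigma(\bl)=O(\prod(1+|l_i|)^{r-1})$, uniformly in $\sigma>r-1$. As $\sigma\to\infty$, $\mu_s$ tends to the unit mass at~$0$ and $b_j(l)\to\delta_{jl}$. So $C_\sigma$ and $\widetilde C_\sigma$ have the same pointwise limit $\det[\delta_{l_i,r-j}]$. With $\varrho(l):=1+l^{2r+2}$, it follows that
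$$ \|R_\sigma\|_*:=\sup_\bl\frac{|R_\sigma(\bl)|}{\prod_i\varrho(l_i)}\longrightarrow0\qquad(\sigma\to\infty). $$

There is $A$ such that $\LL\varrho\le A\varrho$. If $\varphi$ is real and $\varphi=o(\varrho)$, then evaluation at a point where $|\varphi|/\varrho$ is maximal gives
$$ (\lambda-A)\sup|\varphi|/\varrho\le\sup|(\lambda-\LL)\varphi|/\varrho . $$
Apply this in each variable. For large~$\sigma$, \eqref{rec} yields
$$ \|R_\sigma\|_*\le\kappa_\sigma(\lambda-A)^{-r}\|R_{\sigma+1}\|_*=(1+O(\sigma^{-2}))\|R_{\sigma+1}\|_* . $$
Iterating, we get $R_\sigma=0$ for large~$\sigma$. By analyticity, the same holds for all $s>-1$.
\end{proof}

\section{Analytic continuation}\label{Sec6}
By Theorem~\ref{TC}, each $c_\mm(s)$ extends to a rational function, with no poles in $\sigma>-1$. Whenever all these numbers are positive, we use \eqref{norm} to define $\|\cdot\|_s$ and~$\MM_s$.

\begin{theorem}\label{TD}
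Let $r\ge2$ and $s\in\RR$. The numbers $c_\mm(s)$ are all finite and positive if and only if
$$ \sigma\in\{0,1,\dots,\lfloor r/2\rfloor-1\}\cup(\lfloor r/2\rfloor-1,+\infty). $$
For $\sigma>\lfloor r/2\rfloor-1$ one has $c_\mm(s)\asymp\Lambda(\mm)^{-\sigma}\Theta(\mm)$, and Theorem~\ref{TB} holds, with any $t$ such that $\sigma+t>\lfloor r/2\rfloor-1$.
\end{theorem}

It is useful to regard the determinant as a function of $r$ independent parameters. For $y=(y_j)_{j\in N}\in(0,\infty)^r$, put
$$ B_y(l,j):=\begin{cases}\ell_j(l),&l\ge0,\\ y_j\ell_j(l),&l<0,\end{cases}\qquad D_\bl(y):=\det[B_y(l_i,r-j)]_{i,j=1}^r . $$
For $\sigma>-1$ let $y^\sigma_j:=w(j)/w(r-1-j)$. Theorem~\ref{TC} then reads
\begin{equation}\label{cD}
d_\mm c_\mm(s)=\frac{\prod_{l_i\ge0}w(l_i)\prod_{l_i<0}w(r-1-l_i)}{\prod_{j\in N}w(j)}\;D_\bl(y^\sigma).
\end{equation}
The fraction is positive and, by Stirling's formula, $\asymp\Lambda(\mm)^{-\sigma}$.

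For $H\subset N$ with $p+q$ elements, consider the determinant with rows indexed by~$H$,
$$ \delta^H_{pq}(y):=\det\big[1,j,\dots,j^{p-1},\,y_j,y_jj,\dots,y_jj^{q-1}\big]_{j\in H}. $$
Let $\bl^M$ consist of $N\setminus H$ together with the $p$ largest and the $q$ smallest integers in $[-M,M]$. Then there are numbers $C_M\ne0$, independent of~$y$, such that
\begin{equation}\label{limit}
D_{\bl^M}(y)/C_M\longrightarrow\delta^H_{pq}(y)\qquad(M\to\infty)
\end{equation}
locally uniformly in~$y$. Indeed, the rows with $l\in N$ are unit vectors. For $l\notin N$, $\ell_j(l)$ equals $1/(l-j)$ up to nonzero row and column factors. The functions $j\mapsto1/(x_i-j)$, $i\le p$, span the polynomials of degree less than $p$ divided by $\prod_i(1-j/x_i)$. This last product tends to 1 as all $|x_i|\to\infty$, and \eqref{limit} follows.

The next two lemmas locate the zeros of these limits.

\begin{lemma}\label{neg}
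Let $1\le k\le r/2$ and $H=\{0,\dots,2k-1\}$. Then $\delta^H_{kk}(y^\sigma)$ is nonzero and has opposite signs on the intervals $k-2<\sigma<k-1$ and $\sigma>k-1$.
\end{lemma}

\begin{proof}
Put $\mu=\sigma(\sigma+r)$. Up to a positive factor independent of~$j$, $y^\sigma_j$ equals
$$ y_j=\prod_{i=j+1}^{2k-1}\Big(1+\frac\mu{i(r-i)}\Big),\qquad j\in H. $$
Expand $\delta^H_{kk}(y)$ along its last $k$ columns. Every term is divisible, as a polynomial in~$\mu$, by $y_k\cdots y_{2k-1}$. The quotient has degree exactly~$k^2$, the leading term coming from $y_0\cdots y_{k-1}$ alone. We claim that the quotient equals its leading coefficient times
\begin{equation}\label{zeros}
\prod_{|i|<k}\big(\mu-i(i+r)\big)^{k-|i|}=\prod_{|i|<k}\big((\sigma-i)(\sigma+i+r)\big)^{k-|i|}.
\end{equation}
This is an identity between rational functions of~$r$, so we may assume $r\ge3k$. At $\mu=i(i+r)$, $y_j$ is proportional to $(r-j)_i/(j+1)_i$. Thus $y_j=X(j)/Y(j)$ with polynomials $X,Y$ of degree~$|i|$, where $Y\ne0$ on~$H$; also $y_k\cdots y_{2k-1}\ne0$. The relations $(XR)(j)=y_j(YR)(j)$, for polynomials $R$ of degree less than $k-|i|$, show that the matrix has corank at least $k-|i|$. So the determinant vanishes at least to this order. The numbers $i(i+r)$ are distinct and $\sum(k-|i|)=k^2$, which proves the claim. In $\sigma>k-2$, the only zero of \eqref{zeros} is the simple zero at $k-1$.
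\end{proof}

\begin{lemma}\label{corner}
Let $p,q\ge1$, $p+q=r$ and $\sigma>\min(p,q)-1$. Then $\delta^N_{pq}(y^\sigma)\ne0$.
\end{lemma}

\begin{proof}
We must show that a real function $\varphi$ on $N$ vanishes if it lies in the span of $\rho_\sigma,\dots,\rho_{\sigma-q+1}$ while its reflection lies in the span of $\rho_\sigma,\dots,\rho_{\sigma-p+1}$. By symmetry, assume $q\le p$.

On~$N$, write $\Gamma(\beta+r)\rho_\beta=\sum_ka_k(\beta)v_k$. The $a_k$ are polynomials, and they are nonzero because the $\rho_\beta$ span all functions on~$N$. By~\eqref{rho},
$$ (\beta+r-1-k)(\beta+r+k)\,a_k(\beta)=\beta(\beta+r)\,a_k(\beta+1). $$
Hence, after rescaling~$v_k$, $a_k(\beta)=(\beta)_{r-1-k}(\beta+r)_k$. With $\Gamma_k(x):=\Gamma(x-k)\Gamma(x+k+1)$, this says that
\begin{equation}\label{expand}
\rho_\beta=\sum_{k\in N}\frac{\Gamma_k(\beta+r-1)}{\Gamma(\beta)\Gamma(\beta+r)^2}\,v_k .
\end{equation}
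Since $\Gamma_k(x+1)=(x(x+1)-\lambda_k)\Gamma_k(x)$, the ratio $\Gamma_k(x+j)/\Gamma_k(x)$ is a polynomial of degree $j$ in~$\lambda_k$.

Write $\varphi=\sum\varphi_kv_k$. Our two assumptions and \eqref{expand} give real polynomials $\psi,\phi$, of degrees less than $q$ and~$p$ respectively, such that
$$ \varphi_k=\Gamma_k(\sigma+p)\,\psi(\lambda_k),\qquad \frac{(-1)^k\varphi_k}{\Gamma_k(\sigma+q)}=\phi(\lambda_k),\qquad k\in N. $$
Here $0<\Gamma_k(\sigma+p)<\infty$, because $\sigma+p>r-1$. For each~$\rho_{\sigma-i}$, the second formula is an identity between entire functions of~$\sigma$, so integer values of $\sigma$ cause no difficulty. Let $R$ be the polynomial of degree $p-q$ with $R(\lambda_k)=\Gamma_k(\sigma+p)/\Gamma_k(\sigma+q)$. Then
$$ (\psi^2R)(\lambda_k)=(-1)^k(\psi\phi)(\lambda_k),\qquad k\in N. $$
Both $\psi^2R$ and $\psi\phi$ have degree at most $r-2$, so their divided differences at $\lambda_0,\dots,\lambda_{r-1}$ vanish. With $\epsilon_k:=\prod_{j\ne k}|\lambda_k-\lambda_j|^{-1}$, this gives
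$$ \sum_{k\text{ even}}\epsilon_kR(\lambda_k)\psi(\lambda_k)^2=\sum_{k\text{ odd}}\epsilon_kR(\lambda_k)\psi(\lambda_k)^2=0 . $$
Now $R(\lambda_k)$ has the sign of $1/\Gamma(\sigma+q-k)$. It is positive for $k<\sigma+q$, and in particular for $k\le2q-1$. For larger~$k$ it alternates in sign, or vanishes if $\sigma$ is an integer. Hence in one of the two sums all $R(\lambda_k)$ are nonnegative, and at least $q$ of them are positive. So $\psi$ has $q$ zeros, and therefore $\psi=0$ and $\varphi=0$.
\end{proof}

The following criterion is known from the theory of the totally nonnegative Grassmannian (see Postnikov~\cite{Po}). We include a short proof.

\begin{lemma}\label{TP}
Suppose that all $r\times r$ minors of a real matrix with $r\ge2$ columns are nonnegative, and that those formed by cyclically consecutive rows are positive. Then all of them are positive.
\end{lemma}

\begin{proof}
This is trivial if there are at most $r+1$ rows. Otherwise, it is enough to show that the hypothesis survives the deletion of any row. Label the rows cyclically so that the deleted one is~$0$, and write $[I]$ for the minor with row set~$I$. We need $[I_i]>0$ for $I_i=\{i,\dots,i+r\}\setminus\{0\}$, $-r<i<0$. With $J=\{i+1,\dots,i+r-1\}\setminus\{0\}$, the three-term Pl\"ucker relation for $i,0,i+r,i+r+1$ gives
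$$ [I_i]\,[J\cup\{0,i+r+1\}]\ge[\{i,\dots,i+r-1\}]\,[I_{i+1}]. $$
Since $[I_0]>0$, the claim follows by downward induction on~$i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TD}]
At $\sigma=r$, that is $s=0$, the $c_\mm$ are squares of Bergman norms. So $D_\bl(y^r)>0$ for all strictly decreasing~$\bl$.

\emph{Necessity.} By \eqref{FK} for the signatures $(1,\dots,1,0,\dots,0)$, we must have $\sigma>-1$. Let $k-2<\sigma<k-1$ with $1\le k\le r/2$. By Lemma~\ref{neg} and~\eqref{limit}, $D_{\bl^M}(y^\sigma)$ and $D_{\bl^M}(y^r)$ have opposite signs for large~$M$. Thus some $c_\mm(s)$ is negative.

\emph{The half-line.} Let $\mathcal O$ be the connected component containing $y^r$ of the open set
$$ \{y\in(0,\infty)^r:\ \delta^N_{p,r-p}(y)\ne0\text{ for }0<p<r\}. $$
By Lemma~\ref{corner}, $y^\sigma\in\mathcal O$ for all $\sigma>\lfloor r/2\rfloor-1$. We claim that $D_\bl>0$ on $\mathcal O$ for all strictly decreasing~$\bl$.

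Take a path in $\mathcal O$ starting at~$y^r$, and consider the rows $-M\le l\le M$ of~$B_y$. Any $r$ consecutive integers lie either in $l\ge0$ or in $l\le r-1$. In both cases, the corresponding minor equals $\det[\ell_{r-j}(l_i)]\ne0$ up to positive row and column factors. The remaining cyclically consecutive minors are the $D_{\bl^M}$ with $H=N$. By~\eqref{limit}, for large $M$ none of them vanishes on the path. The set of points of the path at which all $r\times r$ minors are positive is therefore closed, by Lemma~\ref{TP}. It is also open and contains~$y^r$, so it is the whole path. Since $M$ can be arbitrarily large, the claim follows.

Each $D_\bl$ is affine in each variable~$y_j$, and hence harmonic on~$\RR^r$. By Harnack's inequality on~$\mathcal O$,
$$ D_\bl(y^\sigma)\asymp D_\bl(y^r), $$
with constants independent of~$\bl$. By \eqref{cD} and Theorem~\ref{TA},
$$ c_\mm(s)\asymp\Lambda(\mm)^{-s}c_\mm(0)\asymp\Lambda(\mm)^{-\sigma}\Theta(\mm). $$
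This gives the assertions of Theorem~\ref{TB} concerning (a), (b) and~(c), by the same proof.

For (d), let $[\,\cdot\,]_\sigma$ be the norm with Fourier weight $\Lambda^{-\sigma}\Theta$, and let $\mathcal B_\sigma$ be the Hilbert space of distributions on $S$ defined by~(d). It suffices to show that $T_t$ is an isomorphism of $\mathcal B_\sigma$ onto $\mathcal B_{\sigma+2}$ for large~$t$, since it plainly acts in the same way on the spaces defined by~(c), and the two scales agree for large~$\sigma$. Now $|\pi_t^{(\alpha)}|\lesssim|\pi_t|\asymp\Lambda$ for fixed~$t$, so the local expression for $T_t$ in the proof of Lemma~\ref{local} shows that $T_t:\mathcal B_\sigma\to\mathcal B_{\sigma+2}$ is bounded. It is invertible on distributions, by~\eqref{capelli}.

It remains to prove that $T_tF\in\mathcal B_{\sigma+2}$ implies $F\in\mathcal B_\sigma$. Take a finite partition of unity $\chi_i$ on $S$ subordinate to the charts~$k_i(V)$, and cutoffs $\chi_i'$ equal to 1 near $\operatorname{supp}\chi_i$. We have $T_t(\chi_iF)=\chi_iT_tF+[T_t,\chi_i]F$. The operator $[T_t,\chi_i]T_t^{-1}$ is bounded on every space defined by~(c). Indeed, expand $\chi_i$ into Peter-Weyl components and use~\eqref{prod}; both $\Lambda$ and $\Theta$ change by at most a power of $1+|\mm'-\mm|$. By downward induction on $\sigma$ in steps of~2, we may assume that $\mathcal B_{\sigma+2}$ is such a space. Hence $T_t(\chi_iF)\in\mathcal B_{\sigma+2}$. In the chart, $T_t=\det(e+x^2)\psi_t^{-1}\pi_t(D)\psi_t$, and multiplication by $\chi_i'$ times a smooth function preserves finiteness of each norm~$[\,\cdot\,]_\sigma$. So $[\pi_t(D)(\psi_t\chi_iF)]_{\sigma+2}<\infty$, whence $[\chi_iF]_\sigma<\infty$. The same argument applies to any cutoff in any chart, and it is quantitative. This completes the case of the half-line.

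\emph{The integer points.} For $\sigma=0$ we have $w=1$, so all $c_\mm$ equal~1. Let $\sigma=k$ with $1\le k<r$. The space $U^r_k$ contains the polynomials of degree less than $r-k$, which form the kernel of~$\nabla^{r-k}$. By the first formula in~\eqref{rho}, $\nabla^{r-k}$ maps $U^r_k$ into~$U^k_r$. By counting dimensions, it is onto. Theorem~\ref{TC}, for $k\times k$ matrices and the weight $r-k>-1$, shows that the minors $\det[\varphi_j(l_i)]$, $l_1>\dots>l_k$, of a basis of $U^k_r$ are nonzero and of one sign. Now apply $r-k$ times the identity
$$ \det[\varphi_1(l_i),\dots,\varphi_m(l_i),1]_{i=1}^{m+1}=\sum_{l_1>x_1\ge l_2>\dots>x_m\ge l_{m+1}}\det[\nabla\varphi_j(x_i)]_{i,j=1}^m . $$
It shows that the minors of a basis of $U^r_k$ are also nonzero and of one sign. Since $c_{(0,\dots,0)}=1$, all $c_\mm$ are positive.
\end{proof}

The set in Theorem~\ref{TD} is the Wallach set of the matrix ball of half the size, in the variable~$\sigma$. It is natural to ask whether, for any domain of tube type with $r\ge2$, the answer is this set multiplied by~$a/2$. Our proof uses determinants and gives no information on this for $a\ne2$.

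\end{document}
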